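# Linear Strain Tensors on Hyperbolic Surfaces by a Single Asymptotic Coordinate System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of P.-F. Yao's theorems on the solvability of the linear strain equation and on the density of regular infinitesimal isometries for noncharacteristic regions of hyperbolic surfaces. Such a region is covered by one asymptotic coordinate system. In these coordinates both theorems follow from one integral equation on a square, which is solved by a Neumann series. No pasting of local solutions, corner compatibility conditions or trace estimates are needed. The proof also removes the hypotheses on the lateral boundary and gains one derivative in the density theorem. The matching property and the recovery sequences for thin shells follow by the known arguments.

## 1 Introduction and main results

Consider a surface $M\subset\mathbb R^3$ with unit normal $\vec n$, induced metric $g$, connection $D$, second fundamental form $\Pi(X,Y)=\langle\nabla_X\vec n,Y\rangle$ and Gaussian curvature $\kappa$. A displacement of a region $\Omega\subset M$ splits into tangential and normal parts, $y=W+w\vec n$. For a symmetric tensor field $U$, the linear strain equation is
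$$\operatorname{sym}\nabla y:=\operatorname{sym}DW+w\Pi=U\quad\text{on }\Omega. \tag{1.1}$$
Here $2\operatorname{sym}\nabla y(X,Y)=\langle\nabla_Xy,Y\rangle+\langle\nabla_Yy,X\rangle$. The space of $W^{2,2}$ infinitesimal isometries is
$$\mathcal V=\{V\in W^{2,2}(\Omega,\mathbb R^3)\mid \operatorname{sym}\nabla V=0\}.$$

The solvability of (1.1) and the density of regular fields in $\mathcal V$ lead to recovery sequences for thin shells. This program was carried out in [11] for elliptic surfaces, in [7] for developable surfaces, and by Yao [13] for hyperbolic surfaces. We reprove the main results of [13] on the following class of regions.

**Definition 1.1.** A region $\Omega\subset M$ is *weakly noncharacteristic* if $\Omega=\alpha((0,a)\times(0,b))$ for a $C^1$ embedding $\alpha:[0,a]\times[0,b]\to M$ such that
$$\kappa(\alpha(t,s))<0,\qquad \Pi(\alpha_t,\alpha_t)\neq0\qquad\text{on }[0,a]\times[0,b]. \tag{1.2}$$
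It is *of class* $C^{k,1}$ if $M$ is.

A noncharacteristic region in the sense of [13] must also satisfy $\Pi(\alpha_s,\alpha_s)\ne0$ and $\Pi(\alpha_t,\alpha_s)=0$ on the sides $t=0$ and $t=a$. Every such region of class $C^{k,1}$ is therefore weakly noncharacteristic of class $C^{k,1}$. **Throughout, $\Omega$ is weakly noncharacteristic.** All regularity is understood up to the boundary.

**Theorem 1.1.** *Let $\Omega$ be of class $C^{m+2,1}$, $m\ge0$. For each symmetric $U\in C^{m+1,1}(\Omega)$, equation (1.1) has a solution $y=W+w\vec n$ with*
$$\|W\|_{C^{m+1,1}(\Omega)}+\|w\|_{C^{m,1}(\Omega)}\le C\|U\|_{C^{m+1,1}(\Omega)},$$
*where $C$ does not depend on $U$.*

**Theorem 1.2.** *Let $\Omega$ be of class $C^{m+2,1}$, $m\ge0$. Then $\mathcal V\cap C^{m+1,1}(\Omega,\mathbb R^3)$ is dense in $\mathcal V$ for the $W^{2,2}$ norm.*

These statements contain [13, Theorems 1.1 and 1.2]. The approximating fields there are of class $C^{m,1}$. The next two consequences contain [13, Theorems 1.3 and 1.4].

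**Theorem 1.3.** *Let $\Omega$ be of class $C^{2m,1}$, $m\ge1$, and let $V\in\mathcal V\cap C^{2m-1,1}$. There are fields $w_\varepsilon$, bounded in $C^{1,1}(\Omega,\mathbb R^3)$ as $\varepsilon\to0$, such that $u_\varepsilon=\mathrm{id}+\varepsilon V+\varepsilon^2w_\varepsilon$ satisfies*
$$\|\nabla^Tu_\varepsilon\nabla u_\varepsilon-g\|_{L^\infty(\Omega)}=O(\varepsilon^{m+1}).$$

For $V\in\mathcal V$, let $A\in W^{1,2}$ denote the skew-symmetric matrix field with $\nabla_XV=AX$ for tangent $X$.

**Theorem 1.4.** *Let $\Omega$ be of class $C^{2,1}$. The tensors $\operatorname{sym}\nabla y$, $y\in W^{1,2}(\Omega,\mathbb R^3)$, are dense among the symmetric $L^2$ tensor fields. In particular their closure contains $(A^2)_{\tan}$ for every $V\in\mathcal V$, that is, $\Omega$ is approximately robust.*

**Application to elasticity of thin shells.** For $0<h\le h_0$ with $h_0$ small, set
$$\Omega_h=\{x+t\vec n(x)\mid x\in\Omega,\ |t|<h/2\},\qquad E_h(u)=\frac1h\int_{\Omega_h}\mathcal W(\nabla u),$$
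and let $\pi(x+t\vec n)=x$. The density $\mathcal W$ is frame indifferent, vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $\mathcal W\ge c\operatorname{dist}^2(\cdot,SO(3))$ with $c>0$. Put
$$\mathcal Q_3(F)=D^2\mathcal W(\mathrm{Id})(F,F),\qquad \mathcal Q_2(x,P)=\min\{\mathcal Q_3(F)\mid F_{\tan}=P\},$$
$$I(V)=\frac1{24}\int_\Omega\mathcal Q_2\big(x,(\nabla(A\vec n)-A\nabla\vec n)_{\tan}\big)\,dg .$$
The $\Gamma$-liminf inequality with limit $I$ is due to [10]. The following upper bound contains [13, Theorems 1.6 and 1.7].

**Theorem 1.5.** *Let $e_h/h^\beta$ have a finite positive limit as $h\to0$, where $2<\beta\le4$. Assume one of the following:*

*(a) $\beta=4$ and $\Omega$ is of class $C^{2,1}$;*

*(b) $e_h=o(h^{2+2/m})$ and $\Omega$ is of class $C^{2m,1}$, for some $m\ge2$.*

*Then for each $V\in\mathcal V$ there are $u^h\in W^{1,2}(\Omega_h,\mathbb R^3)$ such that $E_h(u^h)/e_h\to I(V)$ and the maps $y^h(x+t\vec n)=u^h(x+th\vec n/h_0)$ satisfy*
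$$y^h\to\pi\ \text{ in }W^{1,2}(\Omega_{h_0}),\qquad \frac{h}{h_0\sqrt{e_h}}\int_{-h_0/2}^{h_0/2}\big[y^h(x+t\vec n)-x\big]dt\to V\ \text{ in }W^{1,2}(\Omega). \tag{1.3}$$

**Earlier proofs and sources.** In [13], equation (1.1) is reduced, following [6, Section 9.2], to a scalar hyperbolic equation. That equation is solved with boundary data on several types of plane regions, and the local solutions are pasted together. Density is obtained from weighted trace estimates and a modification of the traces at the corners. The later paper [14] uses a more direct first-order system to obtain $L^2$ solutions, and it also pastes local solutions.

Theorems 1.1 and 1.2 prescribe no boundary values. We use this freedom twice. We first extend the asymptotic directions to a strip, which gives global coordinates. We then extend the coefficients of the equation to a square, where it can be integrated from two sides. For density, we regularize a solution and remove the error with the same integral equation. The boundary value problems of [13, Section 4] are neither used nor reproved.

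The individual ingredients have precedents.

- Our scalar equation is the one of [6, 13]. We derive it from Lelieuvre's formulas [9]. These formulas and the rotation field belong to the classical theory of infinitesimal bending; see [4].
- Section 4 adapts the construction of global null coordinates on two-dimensional spacetimes; see [8, Theorem 2.2] and [5, Proposition 4.2].
- Chen and Yao [3] extend coefficients to a square to prove rigidity estimates for clamped shells. They assume a global asymptotic chart, or construct one for a ruled surface. The role of asymptotic curves for hyperbolic membranes is analyzed in [12].
- Lemma 3.1 is Picard's method for the Goursat problem, with exponential weights as in [2].
- The deductions of Theorems 1.3–1.5 are those of [7, 10, 13] and are included for completeness.

Besides elementary facts on Sobolev spaces, embeddings and ordinary differential equations, we quote only Stein's extension theorem.

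Section 2 writes (1.1) in asymptotic coordinates. Section 3 treats the resulting equations in the plane. Section 4 constructs the coordinates, and Section 5 combines these results.

## 2 Linear Strain Equations in Asymptotic Coordinates

In Sections 2–4, $\Omega$ is of class $C^{m+2,1}$ with $m\ge0$. Thus $\vec n\in C^{m+1,1}$ and $\Pi\in C^{m,1}$.

**Definition 2.1.** An *asymptotic coordinate system on $\Omega$* is a bi-Lipschitz map $r$ from an open set $G\subset\mathbb R^2$ onto $\Omega$ with the following properties. Both $r$ and $r^{-1}$ are of class $C^{m,1}$. There are tangent fields $e_1,e_2\in C^{m,1}$, linearly independent on $\overline\Omega$, such that
$$\Pi(e_i,e_i)=0,\qquad \partial_ir\text{ is parallel to }e_i\ \text{ a.e.},\qquad i=1,2.$$

Such a system exists by Proposition 4.1 below. We fix one and identify a function on $\Omega$ with its composition with $r$. This identifies $W^{k,p}(\Omega)$ with $W^{k,p}(G)$ for $k\le m+1$.

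Both $\Omega$ and $G$ are bi-Lipschitz images of a rectangle. Hence $C^{k,1}=W^{k+1,\infty}$ on them, closed $L^2$ one-forms have primitives, and Poincaré's inequality holds in $L^2$ and $L^\infty$. If $m\ge1$, then $\overline G$ is the image of a rectangle under a $C^1$ embedding, so $G$ is a Lipschitz domain.

For $p,q\in W^{1,2}$ and any constant bilinear product, smooth approximation gives
$$d(p\,dq)=(\partial_1p\,\partial_2q-\partial_2p\,\partial_1q)\,dx_1\wedge dx_2 \tag{2.1}$$
in distributions. A $W^{1,2}$ one-form on $\Omega$ is a sum of terms $p\,dq$. Its exterior derivative may therefore be computed in $G$, even when $m=0$.

Since $\Pi$ is nondegenerate, $\Pi(e_1,e_2)\ne0$. Define $\rho\in W^{m+1,\infty}(G)$ and $\sigma\in W^{m,\infty}(G)$ by
$$\rho=\frac{\det(\vec n,e_1,e_2)}{\Pi(e_1,e_2)},\qquad \sigma\vec n=\partial_1\vec n\times\partial_2r-\partial_2\vec n\times\partial_1r .$$
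The second definition makes sense because a cross product of tangent vectors is normal. The function $\rho$ is bounded away from zero.

The vectors $\vec n\times e_i$ and $\nabla_{e_i}\vec n$ are nonzero, tangent and orthogonal to $e_i$, so they are proportional. The inner product with the other field $e_j$ determines the factor. This gives Lelieuvre's formulas
$$\vec n\times\partial_1r=\rho\,\partial_1\vec n,\qquad \vec n\times\partial_2r=-\rho\,\partial_2\vec n. \tag{2.2}$$

**Proposition 2.1.** *For each symmetric $U\in C^{m+1,1}(\Omega)$ there is a function $f$, with $\|f\|_{W^{m,\infty}(G)}\le C\|U\|_{C^{m+1,1}}$, that has the following property. If $v\in W^{m+1,\infty}(G)$, $\partial_1\partial_2v\in L^\infty(G)$ and*
$$2\rho\,\partial_1\partial_2v+\partial_2\rho\,\partial_1v+\partial_1\rho\,\partial_2v+\sigma v=f, \tag{2.3}$$
*then (1.1) has a solution with*
$$\|W\|_{C^{m+1,1}}+\|w\|_{C^{m,1}}\le C\big(\|U\|_{C^{m+1,1}}+\|v\|_{W^{m+1,\infty}}\big). \tag{2.4}$$

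**Proof.** We construct $dy$ as a closed $\mathbb R^3$-valued one-form.

**Step 1.** Let $F\in C^{m+1,1}$ be the tangent-valued one-form on $\Omega$ with $\langle F(X),Y\rangle=U(X,Y)$. For a scalar one-form $\theta$,
$$d(F+\theta\vec n)=dF-\theta\wedge d\vec n+\vec n\,d\theta .$$
Here $(\theta\wedge d\vec n)(X,Y)=\theta(X)\nabla_Y\vec n-\theta(Y)\nabla_X\vec n$. Since $\nabla\vec n$ is invertible on each tangent plane, there is exactly one $\theta$ for which $\theta\wedge d\vec n$ equals the tangential part of $dF$. It satisfies $\|\theta\|_{C^{m,1}(\Omega)}\le C\|U\|_{C^{m+1,1}}$. With this choice $d(F+\theta\vec n)$ is normal, and we define $f$ by
$$d(F+\theta\vec n)=-f\,\vec n\,dx_1\wedge dx_2 .$$
The bound on $f$ follows because $\partial_ir\in W^{m,\infty}(G)$.

**Step 2.** Set
$$\Phi=v\,\vec n\times dr+\rho\,(\partial_2v\,dx_2-\partial_1v\,dx_1)\,\vec n .$$
By (2.1) and (2.2), the exterior derivative of the first term has coefficient
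$$\partial_1(v\vec n)\times\partial_2r-\partial_2(v\vec n)\times\partial_1r=\sigma v\,\vec n-\rho\,\partial_1v\,\partial_2\vec n-\rho\,\partial_2v\,\partial_1\vec n .$$
For the second term the coefficient is
$$\big[\partial_1(\rho\,\partial_2v)+\partial_2(\rho\,\partial_1v)\big]\vec n+\rho\,\partial_1v\,\partial_2\vec n+\rho\,\partial_2v\,\partial_1\vec n .$$
The tangential terms cancel, and (2.3) gives $d\Phi=f\,\vec n\,dx_1\wedge dx_2$.

**Step 3.** The form $F+\theta\vec n+\Phi$ is closed and has coefficients in $W^{m,\infty}(G)$. Let $y$ be its primitive with mean zero. Then the $C^{m,1}$ norms of $y$, $w$ and $W$ are bounded by the right side of (2.4). For tangent $X,Y$,
$$\langle D_XW,Y\rangle+w\,\Pi(X,Y)=\langle\nabla_Xy,Y\rangle=U(X,Y)+v\,\langle\vec n\times X,Y\rangle. \tag{2.5}$$
The last term is skew-symmetric, so $y$ solves (1.1). Identity (2.5) also bounds $DW$ in $C^{m,1}(\Omega)$. The Christoffel symbols in the $C^{m+2,1}$ charts of $M$ are of class $C^{m,1}$, so this bounds $W$ in $C^{m+1,1}(\Omega)$. $\square$

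Next we describe $\mathcal V$ by a first-order system.

**Proposition 2.2.** *There is a $2\times2$ matrix $B\in W^{m,\infty}(G)$ with the following property. Put*
$$Lz=(\partial_1z_1,\partial_2z_2)-Bz,\qquad \mathcal N=\{z\in L^2(G,\mathbb R^2)\mid Lz=0\}.$$
*There is a bounded linear map $z\mapsto V[z]$ from $\mathcal N$ to $\mathcal V$ such that:*

*(i) $V[z]\in C^{m+1,1}(\Omega)$ whenever $z\in W^{m,\infty}(G)$;*

*(ii) every $V\in\mathcal V$ equals $V[z]+\omega_0\times\mathrm{id}+c_0$ for some $z\in\mathcal N$ and $\omega_0,c_0\in\mathbb R^3$.*

**Proof.** Consider the equations
$$d\omega=z_2e_2\,dx_1+z_1e_1\,dx_2,\qquad dV=\omega\times dr. \tag{2.6}$$

**Step 1.** For $z\in L^2$, the right side of the first equation is closed exactly when
$$(\partial_1z_1)e_1-(\partial_2z_2)e_2=z_2\,\partial_2e_2-z_1\,\partial_1e_1. \tag{2.7}$$
This identity is read in $W^{-1,2}$, where multiplication by Lipschitz functions is allowed. The fields $\partial_ie_i\in W^{m,\infty}$ are tangent, since $\langle\partial_ie_i,\vec n\rangle=-\Pi(\partial_ir,e_i)=0$. Expanding them in the basis $e_1,e_2$ turns (2.7) into $Lz=0$. This defines $B$.

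For $z\in\mathcal N$, let $\omega$ be the solution of the first equation in (2.6) with mean zero. Then $\partial_1\omega\times\partial_2r=\partial_2\omega\times\partial_1r=0$, so $\omega\times dr$ is closed by (2.1). Let $V[z]$ be its primitive with mean zero.

On $\Omega$ we have $\nabla_XV[z]=\omega\times X$. Read in the charts of $M$, this shows that $V[z]\in\mathcal V$ and
$$\|V[z]\|_{W^{2,2}}\le C\|\omega\|_{W^{1,2}}\le C\|z\|_{L^2}.$$
If $z\in W^{m,\infty}$, then $\omega\in C^{m,1}$, and the same identity gives (i).

**Step 2.** Let $V\in\mathcal V$. The tangential part of $\nabla V$ is skew, so $dV=\omega\times dr$ for a unique $\omega\in W^{1,2}(\Omega,\mathbb R^3)$. By (2.1),
$$\partial_1\omega\times\partial_2r=\partial_2\omega\times\partial_1r. \tag{2.8}$$
The inner products of (2.8) with $\partial_1r$ and $\partial_2r$ give $\langle\vec n,d\omega\rangle=0$. Applying (2.1) to this identity yields
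$$\langle\partial_1\omega,\partial_2\vec n\rangle=\langle\partial_2\omega,\partial_1\vec n\rangle .$$
On the other hand, the inner product of (2.8) with $\vec n$ gives, by (2.2),
$$\langle\partial_1\omega,\partial_2\vec n\rangle=-\langle\partial_2\omega,\partial_1\vec n\rangle .$$
Both quantities therefore vanish. Thus $\partial_1\omega$ is tangent and orthogonal to $\partial_2\vec n$, so it is parallel to $e_2$. In the same way $\partial_2\omega$ is parallel to $e_1$.

Hence (2.6) holds with some $z\in L^2$, and $z\in\mathcal N$ by Step 1. The constants of integration in (2.6) are $\omega_0$ and $c_0$, which proves (ii). $\square$

## 3 Solvability of Normal Equations on a Square

After a translation, $G$ lies in a square $S=(0,\ell)^2$. For functions on $S$ set
$$I_1\varphi(x)=\int_0^{x_1}\varphi(\tau,x_2)\,d\tau,\qquad I_2\varphi(x)=\int_0^{x_2}\varphi(x_1,\tau)\,d\tau .$$

There is a linear extension operator from $G$ to $S$ that is bounded both in $L^2$ and in $W^{m,\infty}$. For $m=0$, extend by zero. For $m\ge1$, use Stein's theorem [1, Chapter VI, Theorem 5]: a bounded Lipschitz domain has a single linear extension operator that is bounded in $W^{k,p}$ for all $k\ge0$ and $1\le p\le\infty$.

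**Lemma 3.1.** *Let $A_0,A_1,A_2\in W^{m,\infty}(G)$ be $N\times N$ matrices. For each $f\in W^{m,\infty}(G,\mathbb R^N)$ there is $\varphi\in W^{m,\infty}(S,\mathbb R^N)$ with*
$$\varphi-A_1I_1\varphi-A_2I_2\varphi-A_0I_1I_2\varphi=f\quad\text{on }G, \tag{3.1}$$
$$\|\varphi\|_{W^{m,\infty}(S)}\le C\|f\|_{W^{m,\infty}(G)},\qquad \|\varphi\|_{L^2(S)}\le C\|f\|_{L^2(G)} .$$

**Proof.** Extend $f$ and the $A_j$ to $S$, and put $T=A_1I_1+A_2I_2+A_0I_1I_2$. Let $(k,p)$ be $(m,\infty)$ or $(0,2)$. For $\mu\ge1$, give $W^{k,p}(S)$ the equivalent norm
$$\|\varphi\|_\mu=\max_{|\gamma|\le k}\ \mu^{-|\gamma|}\,\big\|e^{-\mu(x_1+x_2)}\partial^\gamma\varphi\big\|_{L^p(S)} .$$

We claim that $\|I_1\varphi\|_\mu\le\mu^{-1}\|\varphi\|_\mu$. If $\gamma_1\ge1$, then $\partial^\gamma I_1\varphi=\partial^{\gamma-(1,0)}\varphi$, and the factor $\mu^{-1}$ comes from $\mu^{-|\gamma|}$. If $\gamma_1=0$, then $\partial^\gamma I_1\varphi=I_1\partial^\gamma\varphi$. After the weight is inserted, $I_1$ becomes convolution in $x_1$ with $e^{-\mu\tau}\mathbf 1_{\tau>0}$, whose integral is $\mu^{-1}$. This proves the claim, and the same bound holds for $I_2$.

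By Leibniz' rule, multiplication by $A_j$ is bounded in $\|\cdot\|_\mu$ uniformly in $\mu\ge1$. For large $\mu$, the operator $T$ therefore has norm at most $1/2$ in both spaces. Take $\varphi=\sum_{j\ge0}T^jf$. $\square$

**Proposition 3.1.** *For each $f\in W^{m,\infty}(G)$, equation (2.3) has a solution with $\partial_1\partial_2v\in L^\infty(G)$ and $\|v\|_{W^{m+1,\infty}(G)}\le C\|f\|_{W^{m,\infty}(G)}$.*

**Proof.** Put $v=I_1I_2\varphi$. Then $\partial_1v=I_2\varphi$, $\partial_2v=I_1\varphi$ and $\partial_1\partial_2v=\varphi$, so $\|v\|_{W^{m+1,\infty}}\le C\|\varphi\|_{W^{m,\infty}}$. After division by $2\rho$, equation (2.3) has the form (3.1) with $N=1$. $\square$

**Proposition 3.2.** *The space $\mathcal N\cap W^{m,\infty}(G)$ is dense in $\mathcal N$ for the $L^2$ norm.*

**Proof.** **Step 1.** Let $p\in L^2(G)$ with $\partial_1p\in L^2(G)$. We find $p^k$ such that $p^k$ and $\partial_1p^k$ belong to $W^{m,\infty}(G)$ and converge in $L^2(G)$ to $p$ and $\partial_1p$.

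If $m\ge1$, the domain $G$ is Lipschitz. Split $p$ by a smooth partition of unity. Near the boundary, shift the argument of each piece into $G$. Then mollify on a scale much smaller than the shift. Translation and mollification commute with $\partial_1$, so this gives the required $p^k\in C^\infty(\overline G)$.

If $m=0$, let $q$ be the extension of $\partial_1p$ by zero, and let $[\,\cdot\,]_k$ denote truncation of values to $[-k,k]$. The function $p-I_1q$ is locally independent of $x_1$ in $G$, and so are its truncations. Hence
$$p^k=[p-I_1q]_k+I_1[q]_k$$
is bounded, satisfies $\partial_1p^k=[q]_k$, and converges as required.

**Step 2.** Let $z\in\mathcal N$. Then $\partial_1z_1$ and $\partial_2z_2$ belong to $L^2$. Step 1 and its counterpart for $\partial_2$ give $z^k\in W^{m,\infty}$ with $Lz^k\in W^{m,\infty}$ and
$$z^k\to z,\qquad Lz^k\to0\qquad\text{in }L^2(G).$$
For $\zeta=(I_1\varphi_1,I_2\varphi_2)$, the equation $L\zeta=Lz^k$ has the form (3.1), with
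$$A_1=B\operatorname{diag}(1,0),\qquad A_2=B\operatorname{diag}(0,1),\qquad A_0=0 .$$
By Lemma 3.1 it has solutions $\zeta^k\in W^{m,\infty}$ with $\zeta^k\to0$ in $L^2$. Then $z^k-\zeta^k$ belongs to $\mathcal N\cap W^{m,\infty}$ and converges to $z$. $\square$

## 4 Global Asymptotic Coordinates for Hyperbolic Surfaces

**Proposition 4.1.** *The region $\Omega$ has an asymptotic coordinate system in the sense of Definition 2.1.*

**Proof.** **Step 1.** We first replace $\alpha$ by a more regular parametrization of a slightly larger region. The normal projection $\pi$ onto $M$ is of class $C^{m+1,1}$ near $\overline\Omega$. Extend $\alpha$ to a $C^1$ map $\mathbb R^2\to\mathbb R^3$. Then $\pi\circ\alpha$ is an embedding satisfying (1.2) on some closed rectangle $R$ whose interior contains $[0,a]\times[0,b]$.

If $\alpha_\delta$ are mollifications of $\alpha$, then $\pi\circ\alpha_\delta\to\pi\circ\alpha$ in $C^1(R)$. Being an embedding, satisfying (1.2), and covering $\overline\Omega$ by the image of the interior of $R$ are stable under small $C^1$ perturbations. For small $\delta$, the map $\hat\alpha=\pi\circ\alpha_\delta\in C^{m+1,1}(R)$ therefore has all three properties.

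**Step 2.** By (1.2), the quadratic equation
$$\Pi(\hat\alpha_s+\lambda\hat\alpha_t,\ \hat\alpha_s+\lambda\hat\alpha_t)=0$$
has nonzero leading coefficient and positive discriminant on $R$. Its roots $\lambda_1<\lambda_2$ are thus of class $C^{m,1}$. Set $e_i=\hat\alpha_s+\lambda_i\hat\alpha_t$.

Extend $\lambda_1$ and $\log(\lambda_2-\lambda_1)$ to compactly supported $C^{m,1}$ functions on $\mathbb R^2$. This defines the fields $X_i=\partial_s+\lambda_i\partial_t$ on a strip $\Sigma=\mathbb R\times(-s_0,s_0)$ containing $R$.

The integral curve of $X_i$ through $(t,s)$ meets the axis $s=0$ at exactly one point $(\xi_i(t,s),0)$. The flow of a $C^{m,1}$ field is $C^{m,1}$, so $\xi_i\in C^{m,1}$, with a uniform Lipschitz constant on $\Sigma$. For some $c>0$ we have, almost everywhere on $\Sigma$,
$$X_i\xi_i=0,\qquad \partial_t\xi_i\ge c,\qquad \lambda_2-\lambda_1\ge c. \tag{4.1}$$
The middle inequality is Gronwall's estimate for the distance between two integral curves.

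**Step 3.** Take $x_1=\xi_2$ and $x_2=\xi_1$, and change one variable at a time:
$$(t,s)\longmapsto(x_1,s)\longmapsto(x_1,x_2).$$
The first map is bi-Lipschitz from $\Sigma$ onto $\Sigma$, because $\xi_2$ is Lipschitz and $\partial_t\xi_2\ge c$. In the variables $(x_1,s)$, differentiation in $s$ is the field $X_2$. By (4.1),
$$X_2\xi_1=(X_2-X_1)\xi_1=(\lambda_2-\lambda_1)\,\partial_t\xi_1\ge c^2 .$$
So the second map is bi-Lipschitz onto an open set, for the same reason.

The composition $\psi=(\xi_2,\xi_1)$ is therefore bi-Lipschitz and of class $C^{m,1}$. For $m\ge1$ its inverse is locally $C^{m,1}$ by the inverse function theorem. Put
$$G=\psi(\hat\alpha^{-1}(\Omega)),\qquad r=\hat\alpha\circ\psi^{-1}.$$
Since $X_1x_2=0$ and $X_2x_1=0$, the vector $\partial_ir$ is parallel to $e_i$ almost everywhere. $\square$

## 5 Proofs of the Main Results

**Proof of Theorem 1.1.** Take the coordinates of Proposition 4.1 and the function $f$ of Proposition 2.1. Proposition 3.1 gives a solution of (2.3) with $\|v\|_{W^{m+1,\infty}}\le C\|U\|_{C^{m+1,1}}$. Now apply (2.4). $\square$

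**Proof of Theorem 1.2.** Write $V=V[z]+\omega_0\times\mathrm{id}+c_0$ by Proposition 2.2. Proposition 3.2 gives $z^k\in\mathcal N\cap W^{m,\infty}$ with $z^k\to z$ in $L^2$. The fields $V[z^k]+\omega_0\times\mathrm{id}+c_0$ lie in $\mathcal V\cap C^{m+1,1}$ and converge to $V$ in $W^{2,2}$. $\square$

**Proof of Theorem 1.3.** Put $w_1=V$. For $i=2,\dots,m$ we successively choose $w_i\in C^{2(m-i)+1,1}$ with
$$2\operatorname{sym}\nabla w_i=-\sum_{j=1}^{i-1}\nabla^Tw_j\nabla w_{i-j}.$$
By induction the right side is a symmetric tensor of class $C^{2(m-i)+2,1}$. So Theorem 1.1 applies with index $2(m-i)+1$.

Set $w_\varepsilon=\sum_{i=2}^m\varepsilon^{i-2}w_i$. Then $\nabla^Tu_\varepsilon\nabla u_\varepsilon-g$ is a polynomial in $\varepsilon$ with bounded coefficients, and its terms of degree at most $m$ vanish. $\square$

**Proof of Theorem 1.4.** By Theorem 1.1 with $m=0$, every symmetric $C^{1,1}$ tensor is the strain of a Lipschitz field. Such tensors are dense in $L^2$. Finally, $(A^2)_{\tan}$ is symmetric, and it lies in $L^2$ because $A\in W^{1,2}\subset L^4$. $\square$

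**Proof of Theorem 1.5.** The functional $I$ is continuous on $\mathcal V$. By Theorem 1.2 and a diagonal argument, we may assume $V\in C^{1,1}$ in case (a) and $V\in C^{2m-1,1}$ in case (b). Put $\varepsilon=\sqrt{e_h}/h$, which tends to zero, and fix $\delta>0$.

**Step 1.** We choose $u_\varepsilon=\mathrm{id}+\varepsilon V+\varepsilon^2w_\varepsilon$, with $w_\varepsilon$ bounded in $C^{1,1}$, so that
$$\frac{\nabla^Tu_\varepsilon\nabla u_\varepsilon-g}{2h\varepsilon}\to Z\ \text{ uniformly},\qquad \|Z\|_{L^2}\le\delta .$$
In case (b), Theorem 1.3 gives this with $Z=0$, since $\varepsilon^m=o(h)$.

In case (a), $\varepsilon/h$ has a finite limit $\nu$. A fixed $w_\varepsilon=w_2\in C^{1,1}$ gives $Z=\nu(\operatorname{sym}\nabla w_2+\frac12\nabla^TV\nabla V)$. This can be made small in $L^2$, by Theorem 1.4 and the density of $C^{1,1}$ in $W^{1,2}$.

**Step 2.** The unit normal of $u_\varepsilon$ satisfies $\vec n_\varepsilon=\vec n+\varepsilon A\vec n+O(\varepsilon^2)$ in $C^{0,1}$. With $P=(\nabla(A\vec n)-A\nabla\vec n)_{\tan}$, it follows that
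$$\langle\nabla_X\vec n_\varepsilon,\nabla_Yu_\varepsilon\rangle=\Pi(X,Y)+\varepsilon P(X,Y)+O(\varepsilon^2).$$
For a Lipschitz field $\eta:\Omega\to\mathbb R^3$, set
$$u^h(x+t\vec n)=u_\varepsilon(x)+t\,\vec n_\varepsilon(x)+\tfrac12t^2\varepsilon\,\eta(x).$$
Then $y^h\to\pi$ in $W^{1,\infty}$. The scaled average in (1.3) equals $V+\varepsilon w_\varepsilon+h^2\eta/24$. So (1.3) holds.

For tangent $X$ we have
$$\nabla u^h\,(X+t\nabla_X\vec n)=\nabla_Xu_\varepsilon+t\nabla_X\vec n_\varepsilon+O(h^2\varepsilon),\qquad \nabla u^h\,\vec n=\vec n_\varepsilon+t\varepsilon\eta .$$
Regard $Z$ and $P$ as $3\times3$ matrices with zero normal row and column. Taking inner products gives, in $L^\infty(\Omega_h)$,
$$K:=(\nabla u^h)^T\nabla u^h-\mathrm{Id}=2\sqrt{e_h}\,\Big[Z+\frac th\operatorname{sym}(P+\eta\otimes\vec n)+o(1)\Big].$$

**Step 3.** Since $\nabla u^h\to\mathrm{Id}$ uniformly, frame indifference gives
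$$\mathcal W(\nabla u^h)=\mathcal W\big(\sqrt{\mathrm{Id}+K}\big)=\tfrac12\mathcal Q_3(K/2)+o(e_h).$$
The form $\mathcal Q_3$ depends only on the symmetric part of its argument and is positive definite on symmetric matrices. The volume element of $\Omega_h$ is $(1+O(h))\,dg\,dt$. Therefore
$$\lim_{h\to0}\frac{E_h(u^h)}{e_h}=\frac12\int_\Omega\mathcal Q_3(Z)\,dg+\frac1{24}\int_\Omega\mathcal Q_3(P+\eta\otimes\vec n)\,dg .$$
The pointwise minimum of the last integrand over $\eta$ is $\mathcal Q_2(x,P)$. It is attained by an $L^2$ field, which we approximate in $L^2$ by Lipschitz fields. Letting also $\delta\to0$ and taking a diagonal family completes the proof. $\square$
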